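\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{defn}{Definition}
\newtheorem{te}{Theorem}
\newtheorem{lema}{Lemma}
\newenvironment{pf}{\par\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}
\title{A Short Proof of the Three-Error Guarantee for Column-Weight-Three LDPC Codes Under Iterative Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Chilappagari, Krishnan, Vasi\'c and Marcellin: the Gallager-A algorithm corrects any three errors in a column-weight-three low-density parity-check (LDPC) code whose Tanner graph has girth eight and is free of $(5,3)$ and $(8,0)$ trapping sets. The original proof lists the subgraphs that the errors can induce and computes the messages for each of them. We instead trace each incorrect message of the second iteration back to a pair of errors, and use the fact that three errors contain only three pairs. The proof is self-contained and shows that the decoder stops at the transmitted codeword within three iterations.
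\end{abstract}

\section{Introduction}
Gallager \cite{gallager} proposed LDPC codes together with decoders that exchange one-bit messages along the edges of a sparse graph. The behavior of these decoders is well understood in the limit of large length \cite{ru}. For a fixed code on a good channel, however, failures are dominated by small subgraphs known as trapping sets \cite{rich}. On the binary symmetric channel, the least weight of an uncorrectable pattern fixes the slope of the resulting error floor. It is therefore useful to know which subgraphs must be excluded for a given number of errors to be corrected.

Expansion arguments give such guarantees for bit flipping \cite{ss} and for message passing \cite{bm}, but they need column weights larger than three. For column weight three and girth $g\geq 10$, Chilappagari, Nguyen, Vasi\'c and Marcellin \cite{part2} showed that the Gallager-A algorithm, with majority decisions, corrects $g/2-1$ errors. At girth eight, further conditions are needed. Chilappagari, Krishnan and Vasi\'c \cite{itw} announced that three errors are corrected once a $(5,3)$ and an $(8,0)$ trapping set are excluded. This is the main theorem (Theorem~3) of their paper with Marcellin \cite{ckvm}, and it was later used to design structured codes \cite{latin}.

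The proof in \cite{ckvm}, part of which is sketched in \cite{itw}, is the only one we have seen. It lists five subgraphs that three errors can induce. One is ruled out by the girth, and for the other four the messages are computed iteration by iteration. Five auxiliary lemmas, one of them sketched and another proved in part, control the nodes that receive incorrect messages along the way.

In this work, we prove the same theorem without classifying the error patterns or computing the messages. An incorrect message that reaches a node in the second iteration can be traced to a pair of errors. When the $(5,3)$ trapping set is absent, messages that arrive through different checks lead to different pairs. Since there are at most three pairs, short counting arguments settle the second and third iterations. The method of tracing a message backwards, and the terms ``good'' and ``bad,'' are taken from \cite{part2}. The $(8,0)$ trapping set arises from the same configuration as in the last case of the proof in \cite{ckvm}. Our contribution is the counting of pairs, which replaces the analysis of the five subgraphs.

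Section~\ref{sec:prelim} describes the decoder and the excluded subgraphs. Section~\ref{sec:main} contains the theorem and its proof, and Section~\ref{sec:concl} comments on the argument.

\section{Preliminaries}\label{sec:prelim}
This section fixes the terminology and records three immediate properties of the decoder.

\subsection{Notation}
We consider a Tanner graph of girth at least eight in which every variable node has degree three. The check degrees are arbitrary. From now on, \emph{node} means variable node, and a \emph{pair} is a set of two nodes. Two distinct nodes are \emph{adjacent through} a check $c$ if both are connected to $c$. This check is unique, as there are no four-cycles. A \emph{common neighbor} of a pair is a node adjacent to both of its members.

\begin{defn}
A node $w$ \emph{sees} a set $S$ of nodes if the nodes of $S\setminus\{w\}$ are adjacent to $w$ through distinct checks.
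\end{defn}

Note that $w$ may belong to $S$. A node that sees $S$ sees every subset of $S$, and the nodes that see a nonadjacent pair are exactly its common neighbors.

\subsection{Hard-Decision Decoding Algorithm}
Let $\mathbf r$ be the received word. Iteration $j$ of the Gallager-A algorithm has three parts.
\begin{enumerate}
\item Each node $v$ sends a bit to each of its checks $c$. If $j>1$ and the other two checks of $v$ sent it the same bit in iteration $j-1$, then $v$ sends that bit. Otherwise it sends $r(v)$.
\item Each check sends to each of its nodes the sum modulo two of the bits just received from its other nodes.
\item The estimate $x^j(v)$ is the bit sent to $v$ by its three checks if they agree, and is $r(v)$ otherwise.
\end{enumerate}
The decoder stops as soon as $\mathbf x^j$ is a codeword. The decision rule and the stopping rule are those of \cite{ckvm}.

Adding a codeword $\mathbf z$ to $\mathbf r$ adds $z(v)$ to every message to or from $v$ and to every estimate of $v$. We may therefore assume that the all-zero codeword is sent. Let $E$ be the support of $\mathbf r$. Nodes in $E$ are \emph{bad}, and the others are \emph{good}. The three rules give the following.
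\begin{itemize}
\item[(D1)] In iteration $1$, only bad nodes send $1$. A node that sends $1$ to a check in iteration $j+1$ received $1$ in iteration $j$ from at least one of its other two checks, and from both if it is good.
\item[(D2)] A check that sends $1$ to $v$ received $1$ from a node other than $v$ in the same iteration.
\item[(D3)] If $x^j(v)=1$, then $v$ received $1$ in iteration $j$ from at least one check, and from all three if it is good.
\end{itemize}

\subsection{Trapping Sets}
The subgraph \emph{induced} by a set of nodes consists of these nodes, all their checks, and the edges between them. The two numbers in the name of a trapping set count its nodes and the odd-degree checks of this subgraph. We need only the two graphs of Fig.~\ref{fig:ts}.
\begin{itemize}
\item The \emph{$(5,3)$ trapping set} has nodes $a,b,w_1,w_2,w_3$. The $w_i$ have nine distinct checks, and each $w_i$ shares one check with $a$ and another with $b$.
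\item The \emph{$(8,0)$ trapping set} has nodes $w_0,\dots,w_3,e_0,\dots,e_3$ and twelve checks, one joining $w_i$ to $e_j$ for each $i\neq j$.
\end{itemize}
If, as is customary, checks of degree two are read as edges, these are $K_{2,3}$ and the cube. They are the graphs that occur in the proof in \cite{ckvm}. Excluding other trapping sets with the same parameters, or excluding copies that are not induced, would only strengthen the hypothesis.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[vn/.style={circle,fill,inner sep=2pt},
  ec/.style={rectangle,draw,fill=white,inner sep=2.5pt},
  oc/.style={rectangle,fill,inner sep=2.7pt}]
\node[vn,label=above:$a$] (a) at (1.8,3.6) {};
\node[vn,label=below:$b$] (b) at (1.8,0) {};
\foreach \k/\t in {1/0,2/1.8,3/3.6}{
  \node[vn,label=left:$w_{\k}$] (m\k) at (\t,1.8) {};
  \draw (a) -- node[ec]{} (m\k);
  \draw (b) -- node[ec]{} (m\k);
  \draw (m\k) -- (\t+0.6,1.8) node[oc]{};}
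\node[vn,label=left:$w_0$]  (w0) at (7,0) {};
\node[vn,label=right:$e_1$] (e1) at (10.6,0) {};
\node[vn,label=right:$w_3$] (w3) at (10.6,3.6) {};
\node[vn,label=left:$e_2$]  (e2) at (7,3.6) {};
\node[vn,label=left:$e_3$]  (e3) at (8.1,1.1) {};
\node[vn,label=right:$w_2$] (w2) at (9.5,1.1) {};
\node[vn,label=right:$e_0$] (e0) at (9.5,2.5) {};
\node[vn,label=left:$w_1$]  (w1) at (8.1,2.5) {};
\foreach \k/\t in {0/1,0/2,0/3,1/0,1/2,1/3,2/0,2/1,2/3,3/0,3/1,3/2}{
  \draw (w\k) -- node[ec]{} (e\t);}
\end{tikzpicture}
\caption{The $(5,3)$ trapping set (left) and the $(8,0)$ trapping set (right). Circles are nodes and squares are checks. Filled squares have odd degree.}
\label{fig:ts}
\end{figure}

\section{Column-Weight-Three Codes}\label{sec:main}
In this section, we prove the following result, which is Theorem~3 of \cite{ckvm} with the number of iterations made explicit.

\begin{te}\label{thm:main}
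Suppose that the Tanner graph of a column-weight-three code has girth at least eight, and that no set of nodes induces the $(5,3)$ or the $(8,0)$ trapping set. If at most three errors occur, then the Gallager-A algorithm stops at the transmitted codeword within three iterations.
\end{te}

We assume these hypotheses for the rest of the section, so $|E|\leq 3$. We first restate the conditions on the girth and on the $(5,3)$ trapping set in terms of adjacency, and then take the iterations in order.

\begin{lema}\label{lem:graph}
(i) Two nodes adjacent to a node $w$ through different checks are distinct and nonadjacent.\\
(ii) No two common neighbors of a nonadjacent pair are adjacent.\\
(iii) No pair is seen by three nodes. In particular, a nonadjacent pair has at most two common neighbors.
\end{lema}
\begin{pf}
(i) Otherwise there is a four-cycle or a six-cycle.

(ii) Suppose that two common neighbors $w,w'$ share a check. This check misses some member $a$ of the pair. Then $a$ and $w'$ are adjacent to $w$ through different checks and are adjacent to each other, contrary to (i).

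(iii) By (i), an adjacent pair is seen only by its two members. Three nodes that see a nonadjacent pair $\{a,b\}$ have nine distinct checks by (ii). Each of them shares one check with $a$ and another with $b$, which gives the $(5,3)$ trapping set.
\end{pf}

\textbf{Iteration 1:} By (D1)--(D3), we have the following.
\begin{itemize}
\item[($*$)] If $x^1(v)=1$, then $v$ is adjacent to a bad node. If $v$ is also good, then it is adjacent to three bad nodes, one through each of its checks.
\end{itemize}
If $\mathbf x^1=\mathbf 0$, the decoder has succeeded. \emph{From here on we assume that $\mathbf x^1\neq\mathbf 0$.}

\medskip
\textbf{Iteration 2:} The next definition records the origin of an incorrect message.

\begin{defn}
A \emph{witness} for a node $u$ at its check $c$ is a couple $(w,P)$, where $w$ is adjacent to $u$ through $c$, the set $P$ is a pair of bad nodes with $u\notin P$, and $w$ sees $P\cup\{u\}$.
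\end{defn}

\emph{If $c$ sends $1$ to $u$ in iteration $2$, then $u$ has a witness at $c$.} Indeed, by (D2), some node $w\neq u$ sent $1$ to $c$ in that iteration. By (D1) and (D2), $w$ is adjacent to a bad node through at least one of its other two checks, and through both if $w$ is good. If $w$ is good, let $P$ consist of one bad node from each of these checks. If $w$ is bad, let $P$ consist of $w$ and one such bad node.

\begin{lema}\label{lem:pairs}
Let $(w,P)$ be a witness for $u$ at $c$, and let $z$ be adjacent to $u$ through another check. Then $z\notin P$, and $z$ does not see $P$. In particular, witnesses for $u$ at different checks have different pairs.
\end{lema}
\begin{pf}
By Lemma~\ref{lem:graph}(i), $w$ and $z$ are distinct and nonadjacent. Every node of $P$ is equal or adjacent to $w$, so $z\notin P$. If $z$ saw $P$, then $w\notin P$ for the same reason. The three nodes of $P\cup\{u\}$ would then be common neighbors of $\{w,z\}$, contrary to Lemma~\ref{lem:graph}(iii).
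\end{pf}

\begin{lema}\label{lem:count}
A bad node has witnesses at no more than one check, and a good node at no more than two.
\end{lema}
\begin{pf}
For a bad node $u$, the only possible pair is $E\setminus\{u\}$, so Lemma~\ref{lem:pairs} gives the claim.

Suppose that a good node $e_0$ has witnesses $(w_i,P_i)$, $i=1,2,3$, at its three checks. The pairs are different, so we can write $E=\{e_1,e_2,e_3\}$ with $P_i=E\setminus\{e_i\}$. By Lemma~\ref{lem:pairs}, $w_i$ lies in neither of the other two pairs, so it is good. Hence any two of $e_0,\dots,e_3$ are adjacent to some $w_i$ through different checks, and so are nonadjacent. Choose a node $w_0$ with $x^1(w_0)=1$. As no two bad nodes are adjacent, ($*$) shows that $w_0$ is good and is adjacent to $e_1,e_2,e_3$.

Now $w_i$ is adjacent to $e_j$ for all $i\neq j$ in $\{0,1,2,3\}$. The $w_i$ are distinct, since a node with three checks cannot be adjacent to four pairwise nonadjacent nodes. By Lemma~\ref{lem:graph}(ii), they have twelve distinct checks. The eight nodes thus induce the $(8,0)$ trapping set, a contradiction.
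\end{pf}

By (D3) and Lemma~\ref{lem:count}, the support of $\mathbf x^2$ is contained in $E$. If $\mathbf x^2\neq\mathbf 0$, then some bad node $e$ has a witness $(h,P)$, and $P\cup\{e\}=E$. Therefore, \emph{either $\mathbf x^2=\mathbf 0$, or $|E|=3$ and some node $h$ sees $E$.}

\medskip
\textbf{Iteration 3:} Assume the second alternative. We show that $\mathbf x^3=\mathbf 0$. If a check $c$ sends $1$ to a node $v$ in iteration $3$, then some node $u\neq v$ sent $1$ to $c$ in that iteration. We call $u$ a \emph{sender} to $v$. By (D1), $u$ has a witness at one or both of its checks other than $c$, and at both if it is good. Suppose now that $x^3(v)=1$.

\emph{(a) The node $v$ is bad.} Take a sender $u$ to $v$. By Lemma~\ref{lem:pairs}, the pair of any witness for $u$ at a check not shared with $v$ avoids $v$, so it equals $E\setminus\{v\}$. This pair also avoids $u$, so $u$ is good. Then $u$ has witnesses with the same pair at two checks, contrary to Lemma~\ref{lem:pairs}.

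\emph{(b) The node $v$ is good.} By (D3), there are senders $u_1,u_2,u_3$ to $v$, one through each check. They are distinct and pairwise nonadjacent by Lemma~\ref{lem:graph}(i). If two of them, say $u_1$ and $u_2$, were bad, then $(v,\{u_1,u_2\})$ would be a witness for $u_3$ at the check it shares with $v$. Together with the witnesses that $u_3$ has as a sender, this would contradict Lemma~\ref{lem:count}. So we may assume that $u_1$ and $u_2$ are good.

Each of $u_1,u_2$ has witnesses with two different pairs at its two checks not shared with $v$. Since $E$ contains only three pairs, some pair $P$ occurs for both. Write the two witnesses for $u_i$ as $(w_i,P)$ and $(w_i',P_i')$. By Lemma~\ref{lem:pairs}, $w_i$ does not see $P_i'$ and $w_i'$ does not see $P$. As $h$ sees every pair in $E$, none of $w_1,w_2,w_1',w_2'$ equals $h$. By Lemma~\ref{lem:graph}(iii), each pair in $E$ is seen by at most one node other than $h$. Hence $w_1=w_2$, and we call this node $w$.

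If $w\notin P$, then $P$ occupies two checks of $w$, and both $u_1$ and $u_2$ lie on the third. This is impossible, as they are nonadjacent. If $w\in P$, then Lemma~\ref{lem:pairs} gives $P_1'=P_2'=E\setminus\{w\}$, and so $w_1'=w_2'$ as well. The nodes $v,w,w_1'$, which are adjacent to $u_1$ through different checks, are then three common neighbors of $\{u_1,u_2\}$. This contradicts Lemma~\ref{lem:graph}(iii).

\medskip
\textbf{Termination:} We have shown that $\mathbf x^2=\mathbf 0$ or $\mathbf x^3=\mathbf 0$. It remains to check that the decoder does not stop earlier at a wrong codeword. In the support of a nonzero codeword, each node is adjacent to another through each of its checks, so the support has at least four nodes and contains a good one. This rules out $\mathbf x^2$, whose support lies in $E$. If the support of $\mathbf x^1$ contains a good node, then by ($*$) and Lemma~\ref{lem:graph}(i) there are three pairwise nonadjacent bad nodes. By ($*$) again, every node of the support is good and is adjacent to all three. No two such nodes are adjacent, by Lemma~\ref{lem:graph}(ii), so $\mathbf x^1$ is not a codeword. This completes the proof of Theorem~\ref{thm:main}.\ \rule{0.5em}{0.5em}

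\section{Conclusion}\label{sec:concl}
In this paper, we proved the three-error theorem of \cite{ckvm} by attaching a pair of errors to each incorrect message of the second iteration. The proof isolates the role of each excluded subgraph. The $(5,3)$ trapping set is used only to show that no pair is seen by three nodes. The $(8,0)$ trapping set is used only to show that, when the first iteration fails, no node has witnesses at all three of its checks. The necessity of the conditions, the result for column weight four, and the code constructions of \cite{ckvm} are separate from this theorem and are not treated here.

\begin{thebibliography}{9}
\bibitem{gallager} R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT Press, 1963.

\bibitem{ru} T.~J. Richardson and R.~L. Urbanke, ``The capacity of low-density parity-check codes under message-passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2, pp. 599--618, 2001.

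\bibitem{rich} T.~J. Richardson, ``Error floors of LDPC codes,'' in \emph{Proc. 41st Allerton Conf. on Communication, Control, and Computing}, 2003.

\bibitem{ss} M.~Sipser and D.~A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, pp. 1710--1722, 1996.

\bibitem{bm} D.~Burshtein and G.~Miller, ``Expander graph arguments for message-passing algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2, pp. 782--790, 2001.

\bibitem{part2} S.~K. Chilappagari, D.~V. Nguyen, B.~Vasi\'c, and M.~W. Marcellin, ``Error correction capability of column-weight-three LDPC codes: Part II,'' arXiv:0807.3582, 2008.

\bibitem{itw} S.~K. Chilappagari, A.~R. Krishnan, and B.~Vasi\'c, ``LDPC codes which can correct three errors under iterative decoding,'' in \emph{Proc. IEEE Information Theory Workshop}, Porto, 2008; arXiv:0801.1282.

\bibitem{ckvm} S.~K. Chilappagari, A.~R. Krishnan, B.~Vasi\'c, and M.~W. Marcellin, ``Low-density parity-check codes which can correct three errors under iterative decoding,'' arXiv:0810.1105, 2008.

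\bibitem{latin} D.~V. Nguyen, S.~K. Chilappagari, M.~W. Marcellin, and B.~Vasi\'c, ``LDPC codes from Latin squares free of small trapping sets,'' arXiv:1008.4177, 2010.
\end{thebibliography}

\end{document}
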